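# Two-hop Secure Communication Using an Untrusted Relay: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

He and Yener showed that a message can be sent through a half-duplex Gaussian relay, and kept secret from that relay, if the destination jams it. They established an achievable secrecy rate and an upper bound. We give short, self-contained proofs of both. For the achievable rate, the points of a homogeneous Poisson process are colored at random, and the relay announces the color of the point nearest to its observation. The destination selects the point of that color nearest to its own jamming signal. Translation invariance makes the quantization error exactly independent of the signals, so the analysis reduces to two comparisons of volumes of balls. For the upper bound, one auxiliary signal replaces the sequence of channel transformations. No coding theorem is assumed.

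## I. Introduction

The study of secrecy through entropy began with Shannon [1]. Wyner [2] showed that a randomized encoder can turn channel noise into secrecy, and reference [3] settled the Gaussian version of his problem. Oohama [4] placed the eavesdropper at a relay. If all communication passes through this relay and the destination only listens, the secrecy capacity is zero.

He and Yener [5] overcame this obstacle by letting the destination perform cooperative jamming [6]. Their achievable rate [5, Theorem 1] and upper bound [5, Theorem 2] are the subject of this paper. They obtain the first by recasting the network as a vector relay channel and applying the general secrecy theorem of [7]. That theorem rests on block Markov compress-and-forward [8], Wyner–Ziv coding [9], and an equivocation calculation across blocks. They obtain the second by reordering the schedule, adding one eavesdropper, removing another, and supplying genie information.

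Later work offers other tools. Compress-and-forward can be implemented with nested lattices [10]. Lattice schemes for the present network, with phases of equal length, appear in [11], [12], and the latter improves the rate in some regimes. These approaches depend on the existence of good nested lattices. The shortest treatment of compression with side information that we know is that of Li and Anantharam [13], extended to relay networks in [14]. It is also the work closest to ours: the encoder selects a point of a randomly labeled Poisson process and sends its label, and the decoder searches among the points with that label. Points are selected there by weighting arrival times with likelihood ratios. The analysis requires the Poisson functional representation, the Poisson matching lemma, and an evaluation of information densities.

Our observation is that all three can be dropped in the Gaussian problem by taking the process to be *homogeneous in the signal space*. Both searches become nearest-point searches. Besides translation invariance, we need only the mean number of points in a ball and the probability that a ball is empty. The quantization error is independent of the source codebook, so no joint typicality, covering lemma or Markov lemma is needed. One further volume estimate then handles the second hop, the decoding of the message, and secrecy.

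The other ingredients are classical. Random coloring is Wyner–Ziv binning [9], translation invariance plays the role of a dither [15], and homogeneous Poisson codebooks were studied for channel coding in [16]. Our decoding lemma is Shannon's geometric argument [17], with non-Gaussian noise as in [18] and receiver scaling as in [19]. The secrecy calculation is Wyner's [2]. The converse uses Sato's correlated noises [20] and a linear estimate, as in [21].

Section II specifies the model. Section III states the achievable rate and describes the scheme, whose analysis is in Appendix A. Section IV derives the upper bound, and Section V concludes.

Logarithms are to base 2, $C(x)=\frac12\log(1+x)$, and $[x]^+=\max\{x,0\}$. From information theory we use the chain rule, data processing, Fano's inequality, and the following standard bound. If $G\sim\mathcal N(0,s\mathbf I_n)$ is independent of $(T,V)$ and $E\|V-EV\|^2\le np$, then

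$$I(T;V+G)\le h(V+G)-h(G)\le nC(p/s), \tag{1}$$

because the Gaussian distribution maximizes entropy for a given variance.

## II. Channel Model

We use the model of [5]. A schedule assigns $n$ of the $N=n+m$ channel uses to phase one and $m$ to phase two, in any order, with $n/N\to\alpha$. In phase one the source sends $X_1\in\mathbb R^n$ while the destination sends a jamming signal $X_2\in\mathbb R^n$. In phase two the relay sends $X_r\in\mathbb R^m$. The relay and the destination observe, respectively,

$$Y_1=X_1+X_2+Z_1,\qquad Y_2=X_r+Z_2, \tag{2}$$

where $Z_1,Z_2$ are standard Gaussian vectors.

The message $W$ is uniform on a finite set, and the source may randomize. The relay computes $X_r$ causally from $Y_1$ and its local randomness $A$. Neither the source nor the jammer uses feedback, so

$$(W,X_1),\quad X_2,\quad A,\quad Z_1,\quad Z_2\quad\text{are mutually independent.} \tag{3}$$

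The destination computes $\hat W$ from $(X_2,Y_2)$. For given positive budgets $\bar P_i$, the signals satisfy $E\|X_i\|^2\le N\bar P_i$, $i\in\{1,2,r\}$. For $0<\alpha<1$ we write

$$P_1=\bar P_1/\alpha,\qquad P_2=\bar P_2/\alpha,\qquad P_r=\bar P_r/(1-\alpha).$$

A secrecy rate $R$ is *achievable* if some sequence of schedules and codes satisfies

$$\tfrac1N H(W)\to R,\qquad \Pr(\hat W\ne W)\to0,\qquad \tfrac1N I(W;Y_1)\to0. \tag{4}$$

*Remark 1:* The last condition covers everything the relay knows. Indeed $I(W;Y_1,X_r,A)=I(W;Y_1)$, since $X_r$ is a function of $(Y_1,A)$ and $A$ is independent of $(W,Y_1)$. □

## III. Achievable Rate

A single run of phase one followed by a single run of phase two suffices.

*Theorem 1 ([5, Theorem 1]):* Let $0<\alpha<1$ and $0\le P\le P_1$, and define $\sigma_c^2>0$ by

$$\alpha\, C\!\left(\frac{P+1}{\sigma_c^2}\right)=(1-\alpha)\,C(P_r). \tag{5}$$

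Then every secrecy rate $R$ with

$$0\le R\le\alpha\left[C\!\left(\frac{P}{1+\sigma_c^2}\right)-C\!\left(\frac{P}{1+P_2}\right)\right]^+ \tag{6}$$

is achievable. In particular, the right side may be maximized over $\alpha$ and $P$.

*Proof:* See Appendix A. ■

*Remark 2:* The scheme explains the formulas. The relay rounds $Y_1$ to the nearest Poisson point $U$, with an error of power about $\sigma_c^2$. Hence $U$ lies within about $\sqrt{n(P+1+\sigma_c^2)}$ of $X_2$. A ball of that radius contains about $2^{nC((P+1)/\sigma_c^2)}$ points, and (5) says that the second hop carries just enough colors to single out one of them. The destination then sees the codeword through noise of power $1+\sigma_c^2$, while the relay sees it through noise of power $1+P_2$. □

## IV. Upper Bound

Consider any sequence of schedules and codes satisfying (4). Fano's inequality gives

$$NR\le I(W;\hat W)+o(N). \tag{7}$$

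We bound $I(W;\hat W)$ once for each hop. Since $X_2$ is independent of $W$, (1) gives

$$I(W;\hat W)\le I(W;Y_2\mid X_2)\le I(W,X_2;Y_2)\le m\,C(N\bar P_r/m). \tag{8}$$

For the first hop, fix $\rho\in(-1,1)$ and $a\in\mathbb R$. Let $G\sim\mathcal N(0,(1-\rho^2)\mathbf I_n)$ be independent of everything else, and define

$$F=(1-a)X_1-aX_2+(\rho-a)Z_1+G. \tag{9}$$

Then $F+aY_1=X_1+\rho Z_1+G$, which has the same joint distribution with $W$ as $X_1+Z_1$ does. Moreover, $\hat W$ is a function of $X_1+Z_1$ and $(X_2,A,Z_2)$, and this triple is independent of $(W,X_1+Z_1)$. Therefore

$$I(W;\hat W)\le I(W;X_1+Z_1)=I(W;F+aY_1)\le I(W;Y_1)+I(W,Y_1;F). \tag{10}$$

The terms of (9) are independent, so their variances add, and (1) gives

$$I(W,Y_1;F)\le n\,C\!\left(\frac{\frac Nn\left[(1-a)^2\bar P_1+a^2\bar P_2\right]+(\rho-a)^2}{1-\rho^2}\right). \tag{11}$$

If $\alpha=1$, the right side of (8) is $o(N)$. If $\alpha=0$, the same holds for (11). In both cases $R=0$. Otherwise (4), (7), (10) and (11) yield

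$$R\le\frac\alpha2\log\frac{P_1+1-2a(P_1+\rho)+a^2(P_1+P_2+1)}{1-\rho^2}.$$

Taking $a=(P_1+\rho)/(P_1+P_2+1)$ and combining with (8) proves the following.

*Theorem 2 ([5, Theorem 2]):* If $R>0$ is achievable with time sharing factor $\alpha$, then $0<\alpha<1$ and, for every $\rho\in(-1,1)$,

$$R\le\min\left\{\frac\alpha2\log\frac{(P_1+1)(P_1+P_2+1)-(P_1+\rho)^2}{(P_1+P_2+1)(1-\rho^2)},\ (1-\alpha)C(P_r)\right\}. \tag{12}$$

In particular, the secrecy capacity is at most the right side of (12) maximized over $\alpha$, with

$$\rho=\frac{\gamma-\sqrt{\gamma^2-4P_1^2}}{2P_1},\qquad \gamma=2P_1+P_1P_2+P_2. \tag{13}$$

*Remark 3:* The value (13) is that of [5, (39)–(40)]. It is the smaller root of $P_1t^2-\gamma t+P_1$. Since $\gamma>2P_1$, the roots are distinct and positive with product 1, so $0<\rho<1$. □

*Remark 4:* Reference [5] also allows a random schedule, generated independently by a global controller. In that case apply (8), (10) and (11) conditionally on the schedule. The bounds (8) and (11) have the form $\ell\,C(c+e/\ell)$, where $\ell$ is a phase length, $c\ge0$ is a constant, and $e$ is a nonnegative linear combination of mean energies. This expression is jointly concave in $(\ell,e)$ and increasing in $e$, so averaging over the schedule gives (12) again. □

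### A. Comparison with the earlier derivations

The correlation $\rho$ is the same device as in [5]. The first term of (12) is also $\alpha$ times a special case of the bound of [21] for a wiretap channel with a helper, which is evaluated there through a linear estimate. The gain here is in the number of steps. Writing the residual of that estimate as the signal (9) makes the bound a direct instance of (1). There is no schedule to optimize, no channel to transform, no single-letter reduction, and no monotonicity in the powers to verify.

## V. Conclusion

We have proved both theorems of [5] from basic information inequalities and two volume estimates. The main simplification is a translation invariant quantizer, which turns the relay into a source of independent additive noise at every block length. The rates are those of [5], and the gap between the two bounds is unchanged.

## Appendix A
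## Proof of Theorem 1

We begin with two lemmas. Let

$$B(y,t)=\{x\in\mathbb R^n:\|x-y\|^2\le nt\}.$$

For fixed $n$, the volume of this ball is proportional to $t^{n/2}$. Ties in nearest-point searches are broken lexicographically.

For a sequence of random vectors $V\in\mathbb R^n$, write $V\preceq s$ if $\Pr(\|V\|^2>nt)\to0$ for every $t>s$. By the law of large numbers, a $\mathcal N(0,s\mathbf I_n)$ vector is $\preceq s$. If $V$ and $V'$ are independent and $V$ is rotation invariant, then

$$V\preceq s,\quad V'\preceq s'\quad\Longrightarrow\quad V+V'\preceq s+s'. \tag{14}$$

Indeed, the squared cosine of the angle between them has mean at most $1/n$, so $\langle V,V'\rangle/n\to0$ in probability.

*Lemma 1:* Let $p,s>0$ and $\limsup\frac1n\log M<C(p/s)$. Let $x_1,\dots,x_M$ be independent and uniform on $B(0,p)$. Suppose that the index $J$ and the vector $V\preceq s$ are jointly independent of this codebook. Then $J$ can be recovered from $x_J+V$ and the codebook with error probability tending to 0.

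*Proof:* Put $\beta=p/(p+s)$ and decode to the codeword nearest to $\hat x=\beta(x_J+V)$. By (14),

$$x_J-\hat x=(1-\beta)x_J-\beta V\ \preceq\ (1-\beta)^2p+\beta^2s=\frac{ps}{p+s}=:d.$$

Thus, for $t>d$, the ball $B(\hat x,t)$ contains $x_J$ with probability tending to 1. Given $(J,x_J,V)$, each other codeword falls in this ball with probability at most $(t/p)^{n/2}$. The error probability is therefore at most $o(1)+M(t/p)^{n/2}$. Since $\frac12\log(p/d)=C(p/s)$, this tends to 0 when $t$ is close enough to $d$. ■

For $q>0$, let $\Pi$ be the homogeneous Poisson process in $\mathbb R^n$ with an average of one point in $B(0,q)$. Its distribution is translation invariant, and the number of its points in $B(y,t)$ is Poisson with mean $(t/q)^{n/2}$. Give each point an independent color, uniform on $\{1,\dots,L\}$.

*Lemma 2:* Let $s>0$ and $\liminf\frac1n\log L>C(s/q)$. Let $T$ be independent of the colored process. Let $X,Y\in\mathbb R^n$ be functions of $T$ such that $Y-X$ is rotation invariant and $Y-X\preceq s$. Let $U$ be the point of $\Pi$ nearest to $Y$, and let $\hat U$ be the point nearest to $X$ among those with the color of $U$. Then:

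(a) $Q=U-Y$ is independent of $T$, and $Q\preceq q$;

(b) $\Pr(\hat U\ne U)\to0$.

*Proof:* Given $T$, the process $\Pi-Y$ is distributed as $\Pi$, and $Q$ is its point nearest to the origin. So $Q$ is independent of $T$. For $t>q$,

$$\Pr(\|Q\|^2>nt)=\exp\left(-(t/q)^{n/2}\right)\to0,$$

which proves (a).

By (14), $U-X=(Y-X)+Q\preceq s+q$. Thus, for $t>s+q$, the ball $B(X,t)$ contains $U$ with probability tending to 1. When it does, an error requires another point of this ball to have the color of $U$. The choice of $U$ ignored the colors. Hence, given $T$ and the positions of all points, each other point has that color with probability $1/L$. It follows that

$$\Pr(\hat U\ne U)\le o(1)+(t/q)^{n/2}/L.$$

Since $\frac12\log((s+q)/q)=C(s/q)$, this tends to 0 when $t$ is close enough to $s+q$. ■

We now prove the theorem. The case $R=0$ is trivial, so let $R>0$ satisfy (6). Then $C_e:=C(P/(1+P_2))$ is positive. Fix $0<\varepsilon<C_e$. By (6) and (5), we can choose $q$ slightly larger than $\sigma_c^2$, and then $b$, so that

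$$\frac R\alpha+C_e-\varepsilon<C\!\left(\frac P{1+q}\right),\qquad C\!\left(\frac{P+1}q\right)<b<\frac{1-\alpha}\alpha\,C(P_r). \tag{15}$$

Let $n=\lfloor\alpha N\rfloor$ and $m=N-n$, with phase one first.

*The code.* The random code $\mathcal C$, known to all nodes, has three independent parts:

1) Source codewords $x(w,k)$, independent and uniform on $B(0,P)$, for $1\le w\le\lceil2^{NR}\rceil$ and $1\le k\le\lceil2^{n(C_e-\varepsilon)}\rceil$.
2) The process $\Pi$, with $L=\lceil2^{nb}\rceil$ colors.
3) One relay codeword for each color, independent and uniform on the ball $B(0,P_r)$ in dimension $m-1$.

The source draws a private uniform index $K$ and sends $X_1=x(W,K)$. The destination sends a private $X_2\sim\mathcal N(0,P_2\mathbf I_n)$. The relay finds the point $U\in\Pi$ nearest to $Y_1$, sends the codeword of its color, and is silent in the last channel use. Since $n\le\alpha N$ and $m-1\le(1-\alpha)N$, every realization of $\mathcal C$ meets the power constraints.

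*Reliability.* The destination decodes in three steps, whose rate conditions are the three inequalities in (15). By the union bound, it suffices to analyze each step with the correct output of the preceding step as its input.

1) It recovers the color of $U$ from $Y_2$. Lemma 1 applies in dimension $m-1$ with $(p,s)=(P_r,1)$, because the color and $Z_2$ are jointly independent of the relay codebook.

2) It recovers $U$ from the color and $X_2$. Let $T$ consist of the source codebook and $(W,K,X_2,Z_1)$. Lemma 2 applies with $(X,Y)=(X_2,Y_1)$, because $Y_1-X_2=X_1+Z_1$ is rotation invariant and $\preceq P+1$.

3) It recovers $(W,K)$ from
$$U-X_2=x(W,K)+(Z_1+Q).$$
By Lemma 2(a), $(W,K,Z_1+Q)$ is independent of the source codebook, and $Z_1+Q\preceq1+q$ by (14). So Lemma 1 applies with $(p,s)=(P,1+q)$.

Hence $\Pr(\hat W\ne W)\to0$, averaged over $\mathcal C$.

*Secrecy.* Given $W=w$, the relay observes $x(w,K)$ in independent Gaussian noise of variance $1+P_2$. By Lemma 1 for the codebook $x(w,\cdot)$, the index $K$ can be recovered with a vanishing error probability, which is the same for all $w$. Fano's inequality gives $H(K\mid W,Y_1,\mathcal C)=o(n)$. Applying (1) for each realization of $\mathcal C$, we obtain

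$$\begin{aligned}
I(W;Y_1\mid\mathcal C)&=I(W,K;Y_1\mid\mathcal C)-H(K)+H(K\mid W,Y_1,\mathcal C)\\
&\le nC_e-n(C_e-\varepsilon)+o(n)=n\varepsilon+o(n).
\end{aligned}$$

Thus the average over codes of $\Pr(\hat W\ne W)+\frac1NI(W;Y_1)$ is at most $\alpha\varepsilon+o(1)$. For every large $N$, some fixed code makes this sum less than $\varepsilon$. The number of messages is $\lceil2^{NR}\rceil$ whatever the value of $\varepsilon$, so letting $\varepsilon\to0$ slowly with $N$ gives (4). This proves Theorem 1. ■

*Remark 5:* The same rates are achievable on the periodic schedules used in [5]. These have $\ell$ periods, with phase lengths $n',m'\to\infty$ and $n'/(n'+m')\to\alpha$. The number $\ell$ may grow arbitrarily fast.

In each period, use the longest of the above codes that fits. Identify its message set with $\mathbb Z_D$, and let $\delta\to0$ be a positive upper bound on its error probability. Greedy selection gives at least $2^{-\ell}D^{(1-2\sqrt\delta)\ell}$ words of $\mathbb Z_D^\ell$ with pairwise Hamming distances above $2\sqrt\delta\,\ell$. Use these words as messages, at a vanishing loss of rate, and add a public uniform shift before sending one symbol per period.

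The symbols sent are then independent and uniform. So the leakage given the shift is at most $\ell$ times that of one period. By Markov's inequality, more than $\sqrt\delta\,\ell$ periods fail with probability at most $\sqrt\delta$. Fixing a good shift, as we fixed $\mathcal C$ above, gives (4). □
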